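\documentclass[11pt,leqno]{amsart}

\usepackage[a4paper, right=20mm, left=20mm, top=25mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}

\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\Hfin}{\mathcal{H}_\mathrm{fin}}
\newcommand{\Wfin}{W_\mathrm{fin}}
\newcommand{\Waff}{W_\mathrm{aff}}
\newcommand{\Sfin}{S_\mathrm{fin}}
\newcommand{\Saff}{S_\mathrm{aff}}
\newcommand{\eps}{\varepsilon}
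\providecommand{\abs}[1]{\lvert#1\rvert}

\title{Bases of the pseudo-centralizer via the Weyl denominator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	Gruber constructed a standard basis and a canonical basis for the pseudo-centralizer $\cB$ in an affine Hecke algebra of type $\mathsf{A}_n$, $\mathsf{B}_2$ or $\mathsf{G}_2$, and conjectured that they exist in every type.
	We give a short elementary proof that applies to all root systems at once.
	It rests on the observation that right multiplication by the Weyl denominator in the double affine Hecke algebra induces a map from the affine Hecke algebra onto $\cB$.
\end{abstract}

\maketitle

\section*{Introduction}

Fix an irreducible reduced root system $\Phi$, with weight lattice $X$ and with finite and affine Weyl groups $\Wfin \subseteq \Waff$.
Over $\cA = \Z[v,v^{-1}]$, consider the affine Hecke algebra $\cH$ and the double affine Hecke algebra $\bH \cong \cA[X] \otimes_\cA \cH$ at $q=1$.
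The rule $X_\lambda h \mapsto h$, for $\lambda \in X$ and $h \in \cH$, defines an $\cA$-linear map $\varphi \colon \bH \to \cH$.
This article is about the \emph{pseudo-centralizer}
\[ \cB \coloneqq \big\{ h \in \cH \mathrel{\big|} \varphi( h X_\lambda ) = h \text{ for all } \lambda \in X \big\} , \]
a subalgebra of $\cH$ introduced by Gruber \cite{Gruber}.
Our aim is to give a simple proof of the main theorem of \cite{Gruber}, and at the same time to remove its restriction on the type of $\Phi$.

\subsection*{Schubert bases}

The model for $\cB$ is the affine Fomin--Stanley subalgebra, which Lam \cite{Lam}, building on work of Peterson, identified with the homology of the affine Grassmannian.
Lam--Schilling--Shimozono \cite{LSS} found a counterpart for $K$-homology inside the affine $0$-Hecke algebra.
In both settings, the Schubert classes form a basis whose members are singled out by their coefficients at the minimal coset representatives for $\Wfin$ in $\Waff$.
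Gruber asked for bases of $\cB$ that are singled out in the same way.

\subsection*{Two bases of \texorpdfstring{$\cB$}{B}}

Let $\Waff^+$ be the set of those $w \in \Waff$ that are shortest in $\Wfin w$.
We denote the elements of the standard basis and of the Kazhdan--Lusztig basis of $\cH$ by $H_x$ and $\underline{H}_x$, and the span of all $H_x$ with $\ell(x) \leq k$ by $\cH^{\leq k}$.
In the next two theorems, the type of $\Phi$ is arbitrary.

\begin{thmalph} \label{thm:standard}
	Given $w \in \Waff^+$, exactly one element of $\cB$ has the form
	\[ B_w = H_w + \sum_{x \in \Waff \setminus \Waff^+} P_{x,w} \cdot H_x , \qquad P_{x,w} \in \cA . \]
	It lies in $\cH^{\leq \ell(w)}$, and $\{ B_w \mid w \in \Waff^+ \}$ is an $\cA$-basis of $\cB$.
\end{thmalph}

\begin{thmalph} \label{thm:canonical}
	Given $w \in \Waff^+$, exactly one element of $\cB$ has the form
	\[ \underline{B}_w = \underline{H}_w + \sum_{x \in \Waff \setminus \Waff^+} Q_{x,w} \cdot \underline{H}_x , \qquad Q_{x,w} \in \cA . \]
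	It lies in $\cH^{\leq \ell(w)}$, and $\{ \underline{B}_w \mid w \in \Waff^+ \}$ is an $\cA$-basis of $\cB$.
\end{thmalph}

These are the \emph{standard basis} and the \emph{canonical basis} of $\cB$.
In types $\mathsf{A}_n$, $\mathsf{B}_2$ and $\mathsf{G}_2$, both theorems are due to Gruber, whose proof is the only earlier one that we know of.
It treats type $\mathsf{A}_n$ by a computation with cyclically decreasing elements together with the structure theorems of \cite{Lam}.
In rank two, it uses the center of the extended affine Hecke algebra to reduce to finitely many $w$, and type $\mathsf{G}_2$ then requires a brute-force calculation.
Uniqueness and spanning are deduced from the Schubert basis of \cite{LSS}, and the canonical basis is reached through an intermediate basis of Kazhdan--Lusztig type.

None of these steps is needed below.
For the remaining types, Theorem \ref{thm:standard} proves the conjecture in \cite[Section 3]{Gruber}, and it shows that the standing hypotheses of \cite[Sections 5 and 6]{Gruber} always hold.
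We do not address the positivity conjectures of that paper.

\subsection*{The Weyl denominator}

Let $\Delta \in \Z[X]$ be the Weyl denominator, let $w_0$ be the longest element of $\Wfin$ and let $N = \ell(w_0)$.
We will see that
\[ E(h) = \frac{ \varphi( h \Delta ) }{ \abs{\Wfin} \cdot (v-v^{-1})^N } \]
belongs to $\cB$ for every $h \in \cH$.
Since $\Delta$ is anti-invariant under $\Waff$, the elements $(-1)^{\ell(w)} E(H_{w_0} H_w)$ for $w \in \Waff^+$ have a unitriangular matrix of coefficients on $\Waff^+$, which gives existence in both theorems.
Since $E$ is left $\cB$-linear, we also get a bound on the number of generators of $\cB \cap \cH^{\leq k}$, which gives uniqueness and spanning.

Beyond the basic properties of $\cH$ and $\bH$, the only facts we quote are the quadratic and braid relations for Demazure operators.
The calculus of these operators is due to Demazure \cite{DemazureTorsion,Demazure} and Kostant--Kumar \cite{KostantKumar}, and this includes the way in which $\abs{\Wfin}$ arises from $\Delta$.
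The definition of $E$ has a topological motivation, which plays no role in the proofs.
The affine flag variety is homotopy equivalent to the product of the affine Grassmannian and the finite flag variety (see Lam--Lee--Shimozono \cite{LLS} for the consequences in Schubert calculus), and $E$ imitates the cap product with the point class of the second factor.
In the nil-Hecke setting, cap operators were studied by Lee \cite{Lee}, following work of Berg--Saliola--Serrano \cite{BSS}.

\subsection*{Outline}

Section \ref{sec:setup} fixes notation and recalls what we need about Demazure operators.
The map $E$ is constructed in Section \ref{sec:map}, and Theorems \ref{thm:standard} and \ref{thm:canonical} are proved together in Section \ref{sec:bases}.

\section{Hecke algebras and Demazure operators}
\label{sec:setup}

Everything in this section is classical.
Our conventions agree with those of \cite{Gruber}, with $q$ set equal to $1$ from the start.

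\subsection{}

Choose a positive system $\Phi^+ \subseteq \Phi$, with highest root $\alpha_\mathrm{h}$ and half-sum $\rho \in X$, and put $N = \abs{\Phi^+} = \ell(w_0)$.
The simple reflections of $\Wfin$ and of $\Waff = \Wfin \ltimes \Z\Phi^\vee$ form the sets $\Sfin$ and $\Saff = \Sfin \cup \{ s_0 \}$.
The group $\Waff$ acts on $X$ through its quotient $\Wfin$.
Thus each $s \in \Saff$ acts as the reflection in a root $\alpha_s \in \Phi$, where $\alpha_s$ is the corresponding simple root for $s \in \Sfin$ and $\alpha_{s_0} = - \alpha_\mathrm{h}$.

Let $R = \Z[X] = \bigoplus_{\lambda \in X} \Z X_\lambda$, let $\eps \colon R \to \Z$ be the ring homomorphism with $\eps(X_\lambda) = 1$ for all $\lambda$, and let $I = \ker(\eps)$.
The \emph{Weyl denominator} is
\[ \Delta = X_{-\rho} \cdot \prod_{\alpha \in \Phi^+} ( X_\alpha - 1 ) \in I^N . \]
Every reflection changes its sign, so that
\begin{equation} \label{eq:antiinvariant}
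	x(\Delta) = (-1)^{\ell(x)} \cdot \Delta \qquad \text{for } x \in \Waff .
\end{equation}

\subsection{}

For $s \in \Saff$, the \emph{Demazure operator} $D_s \colon R \to R$ is given by
\[ D_s(f) = \frac{ f - s(f) }{ X_{\alpha_s} - 1 } . \]
It obeys the Leibniz rule $D_s(fg) = D_s(f) g + s(f) D_s(g)$.
As $s(I) = I$, induction on $k$ gives
\begin{equation} \label{eq:adic}
	s(I^k) = I^k \quad \text{and} \quad D_s(I^k) \subseteq I^{k-1} \qquad \text{for } k \geq 1 ,
\end{equation}
where $I^0 = R$.
The operators $D_s$ with $s \in \Sfin$ satisfy $D_s^2 = -D_s$ and the braid relations of $\Wfin$; see \cite{Demazure}, or \cite[(2.1) and (2.3)]{LSS} for this normalization.
Composing them along a reduced expression therefore defines an operator $D_u$ for each $u \in \Wfin$.
We include proofs of two further well-known facts.

\begin{Lemma} \label{lem:Demazure}
	\leavevmode
	\begin{enumerate}
		\item Any composite of operators from $\{ s , D_s \mid s \in \Saff \}$ has the form $\sum_{u \in \Wfin} g_u D_u$ with $g_u \in R$.
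		\item For $f \in R$, we have $D_{w_0}( \Delta f ) = X_{-\rho} \cdot \sum_{u \in \Wfin} u(f)$.
	\end{enumerate}
\end{Lemma}
\begin{proof}
	(1) For $s \in \Sfin$, the product $D_s D_u$ is either $D_{su}$ or $-D_u$.
	Together with the Leibniz rule, this shows that $\sum_u R D_u$ is a ring of operators on $R$.
	This ring contains $s = 1 - ( X_{\alpha_s} - 1 ) D_s$ for $s \in \Sfin$, hence all of $\Wfin$, and in particular the operator $s_0$.
	It also contains $D_{s_0} = u D_s u^{-1}$, where $u \in \Wfin$ and $s \in \Sfin$ are chosen with $u(\alpha_s) = -\alpha_\mathrm{h}$.

	(2) Multiplying out along a reduced expression, we get $D_{w_0} = \sum_{u \in \Wfin} a_u \cdot u$ with $a_u \in \mathrm{Frac}(R)$ and
	\[ a_{w_0} = (-1)^N \prod_{\alpha \in \Phi^+} ( X_\alpha - 1 )^{-1} = (-1)^N X_{-\rho} / \Delta . \]
	For any $s \in \Sfin$, some reduced expression of $w_0$ ends in $s$, so $D_s s = - D_s$ implies $D_{w_0} s = - D_{w_0}$.
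	Distinct automorphisms of a field are linearly independent, whence $a_{us} = -a_u$.
	Thus $a_u = (-1)^{\ell(u)} X_{-\rho} / \Delta$ for all $u$, and the formula follows from \eqref{eq:antiinvariant}.
\end{proof}

\subsection{}

Put $z = v - v^{-1}$.
The algebra $\cH$ is the Hecke algebra of $(\Waff,\Saff)$ over $\cA$, normalized by $(H_s+v)(H_s-v^{-1}) = 0$, and $\Hfin$ is the subalgebra spanned by the $H_u$ with $u \in \Wfin$.
We have $\cH^{\leq j} \cdot \cH^{\leq k} \subseteq \cH^{\leq j+k}$, and $\cH^{\leq k} = 0$ for $k<0$.
All that we need to know about the Kazhdan--Lusztig basis \cite{Soergel} for Theorem \ref{thm:canonical} is that $\underline{H}_x \in H_x + \cH^{\leq \ell(x)-1}$.

The algebra $\bH$ is generated over $\cA$ by $\cH$ and $R$, subject to the Bernstein relations
\begin{equation} \label{eq:Bernstein}
	H_s f = s(f) H_s + z \cdot D_s(f) \qquad \text{for } s \in \Saff \text{ and } f \in R .
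\end{equation}
The products $X_\lambda H_x$ with $\lambda \in X$ and $x \in \Waff$ form an $\cA$-basis of $\bH$; this is the Poincar\'e--Birkhoff--Witt theorem \cite[Section 3.2]{Cherednik} on which the definition of $\varphi$ is based.

Let $x = r_1 \cdots r_m$ be a reduced expression in $\Waff$.
For $J \subseteq \{ 1 , \ldots , m \}$, let $T_J$ be the operator on $R$ obtained from $r_1 \circ \cdots \circ r_m$ by replacing $r_j$ with $D_{r_j}$ for each $j \in J$, and let $h_J \in \cH^{\leq m - \abs{J}}$ be obtained from $H_{r_1} \cdots H_{r_m}$ by omitting the factors with $j \in J$.
Applying \eqref{eq:Bernstein} $m$ times gives
\begin{equation} \label{eq:expansion}
	H_x f = \sum_J z^{\abs{J}} \cdot T_J(f) \cdot h_J \qquad \text{for } f \in R .
\end{equation}

\section{A map onto the pseudo-centralizer}
\label{sec:map}

We now substitute multiples of $\Delta$ into \eqref{eq:expansion} in order to construct the map $E$.
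Throughout, we write
\[ c = \abs{\Wfin} \cdot z^N \in \cA , \hspace{2cm} \cB^{\leq k} = \cB \cap \cH^{\leq k} . \]
As $\cH$ is free over the domain $\cA$, the factor $c$ may be cancelled from any equation in $\cH$.

\subsection{}

The next lemma accounts both for the divisibility of $\varphi(h\Delta)$ by $c$ and for the fact that the quotient lies in $\cB$.

\begin{Lemma} \label{lem:key}
	Let $T$ be a composite of operators from $\{ s , D_s \mid s \in \Saff \}$.
	There is an integer $n(T)$ such that
	\[ \eps\big( T( \Delta f ) \big) = \abs{\Wfin} \cdot n(T) \cdot \eps(f) \qquad \text{for all } f \in R . \]
	We have $n(D_{w_0}) = 1$, and $n(T) = 0$ if fewer than $N$ of the factors of $T$ are Demazure operators.
\end{Lemma}
\begin{proof}
	Write $T = \sum_u g_u D_u$ as in Lemma \ref{lem:Demazure}(1).
	As $\Delta f \in I^N$, we have $D_u( \Delta f ) \in I$ for $u \neq w_0$ by \eqref{eq:adic}, while $\eps( D_{w_0}( \Delta f ) ) = \abs{\Wfin} \cdot \eps(f)$ by Lemma \ref{lem:Demazure}(2).
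	So the formula holds with $n(T) = \eps(g_{w_0})$, and $n(D_{w_0}) = 1$.
	If $T$ involves fewer than $N$ Demazure operators, then $T(\Delta) \in I$ by \eqref{eq:adic}, and taking $f = 1$ shows that $n(T) = 0$.
\end{proof}

\subsection{}

By definition, $\varphi$ is right $\cH$-linear and satisfies $\varphi( X_\lambda y ) = \varphi(y)$ for $y \in \bH$.
It follows that
\begin{equation} \label{eq:phirules}
	\varphi\big( \varphi(y) y' \big) = \varphi( y y' ) \quad \text{and} \quad \varphi( b y ) = b \varphi(y) \qquad \text{for } y,y' \in \bH \text{ and } b \in \cB .
\end{equation}
Indeed, for $y = X_\lambda h$ with $h \in \cH$, both sides of the first identity are $\varphi(hy')$, and both sides of the second are $bh$.

\begin{Proposition} \label{prop:E}
	There is an $\cA$-linear map $E \colon \cH \to \cB$ with $\varphi( h \Delta ) = c \cdot E(h)$ for all $h \in \cH$.
	It satisfies
	\begin{enumerate}
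		\item $E( \cH^{\leq k+N} ) \subseteq \cB^{\leq k}$ for $k \in \Z$;
		\item $E(H_{w_0}) = 1$, and $E(H_u) = 0$ for all other $u \in \Wfin$;
		\item $E(bh) = b E(h)$ for $b \in \cB$ and $h \in \cH$.
	\end{enumerate}
\end{Proposition}
\begin{proof}
	Choose a reduced expression for each $x \in \Waff$, and define a linear map $E \colon \cH \to \cH$ by
	\[ E(H_x) = \sum_{ \abs{J} \geq N } n(T_J) \cdot z^{\abs{J}-N} \cdot h_J \in \cH^{\leq \ell(x) - N} . \]
	By \eqref{eq:expansion} and Lemma \ref{lem:key}, we have
	\[ \varphi( h \Delta f ) = c \cdot \eps(f) \cdot E(h) \qquad \text{for } h \in \cH \text{ and } f \in R . \]
	The case $f=1$ is the required formula, which also shows that $E$ does not depend on our choices.
	The case $f = X_\lambda$ and \eqref{eq:phirules} yield
	\[ c \cdot \varphi\big( E(h) X_\lambda \big) = \varphi\big( \varphi( h \Delta ) X_\lambda \big) = \varphi( h \Delta X_\lambda ) = c \cdot E(h) , \]
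	so $E(h) \in \cB$, and (1) follows.
	The sum defining $E(H_u)$ is empty if $\ell(u) < N$, and for $u = w_0$ its only term is $n(D_{w_0}) = 1$.
	This is (2).
	Finally, (3) holds because $\varphi( b h \Delta ) = b \varphi( h \Delta )$ by \eqref{eq:phirules}.
\end{proof}

\section{The standard basis and the canonical basis}
\label{sec:bases}

We use $E$ twice: first to produce enough elements of $\cB$, and then to see that there are no others.

\subsection{}

For $w \in \Waff^+$, set
\[ C_w \coloneqq (-1)^{\ell(w)} \cdot E( H_{w_0} H_w ) . \]
This element lies in $\cB^{\leq \ell(w)}$ by Proposition \ref{prop:E}(1).

\begin{Lemma} \label{lem:triangular}
	If $w,w' \in \Waff^+$ and $\ell(w') \geq \ell(w)$, then the coefficient of $H_{w'}$ in $C_w$ is $\delta_{w,w'}$.
\end{Lemma}
\begin{proof}
	By \eqref{eq:expansion} and \eqref{eq:antiinvariant}, there are $f_x \in \cA[X]$ with
	\[ (-1)^{\ell(w)} \cdot H_w \Delta = \Delta H_w + \sum_{\ell(x) < \ell(w)} f_x H_x . \]
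	Multiply on the left by $H_{w_0}$ and apply $\varphi$.
	Since $\varphi( H_{w_0} \Delta ) = c$ by Proposition \ref{prop:E}(2), the result is
	\[ c \cdot C_w = c \cdot H_w + \sum_{\ell(x) < \ell(w)} \varphi( H_{w_0} f_x ) \cdot H_x . \]
	Here $\varphi( H_{w_0} f_x ) \in \Hfin$ by \eqref{eq:expansion}, so the summand indexed by $x$ is a linear combination of the $H_{ux}$ with $u \in \Wfin$.
	No such $ux$ equals $w'$, because $w'$ is shortest in $\Wfin w'$ and $\ell(x) < \ell(w')$.
\end{proof}

\subsection{}

Let $d_k$ denote the number of elements of $\Waff^+$ of length at most $k$.

\begin{Lemma} \label{lem:generators}
	The $\cA$-module $\cB^{\leq k}$ is generated by $d_k$ elements.
\end{Lemma}
\begin{proof}
	The symmetrizer $\sigma = \sum_{u \in \Wfin} v^{N - \ell(u)} H_u$ satisfies $H_s \sigma = v^{-1} \sigma$ for $s \in \Sfin$.
	Every $x \in \Waff$ factors as $x = w^{-1} u$ with $w \in \Waff^+$, $u \in \Wfin$ and $\ell(x) = \ell(w) + \ell(u)$, and then $H_x \sigma = v^{-\ell(u)} H_{w^{-1}} \sigma$.
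	Hence the $\cA$-module $\cH^{\leq k} \sigma$ is generated by $d_k$ elements.
	By Proposition \ref{prop:E}(1), the map $E$ sends it into $\cB^{\leq k}$.
	The image is all of $\cB^{\leq k}$, because $E(b\sigma) = b E(\sigma) = b$ for $b \in \cB^{\leq k}$, by parts (3) and (2) of the same proposition.
\end{proof}

\subsection{}

Let $F$ be the free $\cA$-module with basis $\{ e_w \mid w \in \Waff^+ \}$, and let $F^{\leq k} \cong \cA^{d_k}$ be the span of the $e_w$ with $\ell(w) \leq k$.

\begin{Theorem} \label{thm:main}
	Let $\{ G_x \mid x \in \Waff \}$ be a basis of $\cH$ with $G_x \in H_x + \cH^{\leq \ell(x)-1}$ for all $x$.
	Let $\pi \colon \cH \to F$ be the $\cA$-linear map with $\pi(G_x) = e_x$ for $x \in \Waff^+$ and $\pi(G_x) = 0$ otherwise.
	Then $\pi$ restricts to an isomorphism $\cB^{\leq k} \to F^{\leq k}$ for every $k \geq 0$, and hence to an isomorphism $\cB \to F$.
\end{Theorem}
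\begin{proof}
	The $G_x$ with $\ell(x) \leq j$ span $\cH^{\leq j}$, and for $\ell(x) = j$, an element of $\cH^{\leq j}$ has the same coefficient at $G_x$ as at $H_x$.
	Thus $\pi( \cB^{\leq k} ) \subseteq F^{\leq k}$, and Lemma \ref{lem:triangular} gives
	\[ \pi(C_w) \in e_w + F^{\leq \ell(w)-1} \qquad \text{for } w \in \Waff^+ . \]
	By unitriangularity, $\pi \colon \cB^{\leq k} \to F^{\leq k}$ is surjective.
	With Lemma \ref{lem:generators}, we now have two surjections
	\[ \cA^{d_k} \longrightarrow \cB^{\leq k} \xrightarrow{\ \pi\ } F^{\leq k} \cong \cA^{d_k} . \]
	Their composite is a surjective endomorphism of $\cA^{d_k}$ and therefore bijective, so both maps are bijective.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:standard} and \ref{thm:canonical}]
	Apply Theorem \ref{thm:main} with $G_x = H_x$ and with $G_x = \underline{H}_x$, respectively.
	An element $b \in \cB$ has the prescribed form precisely when $\pi(b) = e_w$.
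	There is exactly one such $b$, it lies in $\cB^{\leq \ell(w)}$, and the preimages of the $e_w$ form a basis of $\cB$.
\end{proof}

\begin{Remark}
	As in \cite[Section 5]{Gruber}, the canonical basis is fixed by the bar involution of $\cH$, which is the ring automorphism with $\overline{v} = v^{-1}$ and $\overline{H_s} = H_s + z$.
	We recall the argument of \cite[Lemma 5.1]{Gruber}.
	Setting $\overline{X_\lambda} = X_{-\lambda}$ extends the involution to $\bH$; the relation \eqref{eq:Bernstein} is preserved because $\overline{D_s(f)} = - X_{\alpha_s} D_s( \overline{f} )$.
	The extension commutes with $\varphi$, so $\cB$ is stable under it.
	Since every $\underline{H}_x$ is fixed, the uniqueness in Theorem \ref{thm:canonical} forces $\underline{B}_w$ to be fixed as well.
\end{Remark}

\subsection{}

We close by carrying out the construction in the smallest case.

\begin{Example}
	In type $\mathsf{A}_1$, we have $\Saff = \{ s_0 , s_1 \}$, $\Delta = X_\rho - X_{-\rho}$ and $c = 2z$.
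	The relation \eqref{eq:Bernstein} gives
	\[ H_{s_0} \Delta = - \Delta H_{s_0} - 2 z X_\rho , \qquad \varphi( H_{s_1} \Delta ) = 2z , \qquad \varphi( H_{s_1} X_\rho ) = H_{s_1} + z . \]
	Hence $\varphi( H_{s_1} H_{s_0} \Delta ) = -2z \cdot ( H_{s_0} + H_{s_1} + z )$ and $C_{s_0} = H_{s_0} + H_{s_1} + z$.
	Subtracting the scalar $z \in \cB$ leaves $B_{s_0} = H_{s_0} + H_{s_1}$, in agreement with \cite[Lemma 2.5]{Gruber}.
\end{Example}

\end{document}
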